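\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{cmr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Cbar}{{\overline{C}}}
\newcommand{\Vbar}{{\overline{V}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{{\operatorname{H}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inv}{\operatorname{inv}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Plane cubics on cubic surfaces]{The plane cubics that lie on cubic surfaces with a Brauer--Manin obstruction}
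\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a locally soluble plane cubic over a number field lies on a
smooth cubic surface with a Brauer--Manin obstruction to the Hasse principle
if and only if its class in the Shafarevich--Tate group is not divisible by~$3$.
For instance,
	$$3x^3+4y^3+5z^3=0$$
is a plane section of a smooth cubic surface over $\Q$ with no rational point.
Every such cubic belongs to a non-isotrivial family over $\PP^1$
whose rational fibers all violate the Hasse principle.
Families are obtained also for genus~1 curves of degrees $2$ and~$4$.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Let $k$ be a number field.
Call a smooth projective variety $X$ over $k$ {\em locally soluble}
if it has a point over each completion $k_v$;
it {\em violates the Hasse principle} if nevertheless $X(k)$ is empty.
A locally soluble $X$ has a {\em Brauer--Manin obstruction}
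if no adelic point $(P_v)$ satisfies $\sum_v \inv_v \alpha(P_v)=0$
for all $\alpha \in \Br X$.
This forces $X(k)$ to be empty.

The classical violations are of two kinds.
There are curves of genus~1, such as the curve $2y^2=1-17x^4$
of Lind and Reichardt and the cubic $3x^3+4y^3+5z^3=0$ of Selmer~\cite{selmer}.
Such a curve $C$ defines a nonzero element $[C]$ of the
Shafarevich--Tate group $\Sha(E)$ of its Jacobian $E$.
And there are smooth cubic surfaces,
the first of which were found by Swinnerton-Dyer~\cite{sd62}
and by Cassels and Guy~\cite{casselsguy}.

Colliot-Th\'el\`ene and Poonen~\cite{colliotpoonen} passed from the second kind
to the first.
By slicing such a surface with a pencil of planes and changing the base,
they obtained non-isotrivial families of plane cubics over $\PP^1$
in which all rational fibers violate the Hasse principle.
Poonen~\cite{poonen} made this explicit for the Cassels--Guy surface.
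In these papers the surface is chosen first,
and the curves are whichever ones it happens to contain.

Here we start from the curve,
and determine exactly which plane cubics can be reached in this way.

\begin{theorem}
\label{surfacetheorem}
Let $C: f(x,y,z)=0$ be a smooth, locally soluble plane cubic over $k$,
with Jacobian $E$.
The following are equivalent.
\begin{enumerate}
\item[(a)] $[C] \notin 3\Sha(E)$.
\item[(b)] There is a cubic form $F(x,y,z,w)$ over $k$ with $F(x,y,z,0)=f$
such that the surface $F=0$ is smooth and has a Brauer--Manin obstruction.
\item[(c)] There is a $k$-morphism from $C$ to a smooth projective
geometrically rational surface that has a Brauer--Manin obstruction.
\end{enumerate}
If they hold, then the forms in \textup{(b)} are Zariski dense
among all cubic forms with $F(x,y,z,0)=f$.
\end{theorem}

\begin{theorem}
\label{familytheorem}
Let $(d,m)$ be $(2,4)$, $(3,3)$ or $(4,2)$.
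Let $C$ be a locally soluble genus~1 curve over $k$, with Jacobian $E$,
such that $d[C]=0$ and $[C] \notin m\Sha(E)$.
Then there is a family of genus~1 curves $X_t$ of degree $d$ over $\PP^1_k$,
with non-constant $j$-invariant and with $X_0=C$,
such that $X_t$ is smooth and violates the Hasse principle
for every $t \in \PP^1(k)$.
For $d=3$ one can take
	$$X_t: \; F\left(x,\;y,\;z,\;\frac{t^2}{1-at^2}\,\ell(x,y,z)\right)=0,$$
with $F$ as in Theorem~\ref{surfacetheorem}, $a \in k$, and $\ell$ a linear form.
\end{theorem}

The Jacobians of the Selmer and Lind--Reichardt curves have
$\Sha \cong (\Z/3)^2$ and $\Sha \cong (\Z/2)^2$ respectively~\cite{rubin}.
So both theorems apply to the first curve,
and Theorem~\ref{familytheorem} applies to the second.

We do not know whether a curve with $0 \ne [C] \in m\Sha(E)$
always lies in such a family.
For plane cubics, Theorem~\ref{surfacetheorem} shows that no
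Brauer--Manin obstruction on a rational surface accounts for such a curve.
We also say nothing about elements of large prime order,
whose existence over $\Q$ is open (see~\cite{biswascreutz}).

\section{The del Pezzo surface construction}
\label{construction}

A del Pezzo surface $V$ containing $C$ as an anticanonical curve
can be recovered from the restriction map $\Pic \Vbar \to \Pic \Cbar$.
This Torelli principle goes back to Looijenga, Pinkham and M\'erindol;
see~\cite{looijenga,merindol}.
We will write down a Galois-equivariant candidate for the restriction map,
and obtain $V$ by descent.

Suppose that $C$ is a plane cubic, with class $\xi \notin 3\Sha(E)$.
Choose $\eta \in \Sha(E)[3]$ that pairs nontrivially with $\xi$.
The classes $\eta$, $\eta+\xi$, $\eta-\xi$ are represented by three more plane cubics.
Cut each of them by a line.
The nine resulting points define a map on the root lattice $3A_2$,
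and because the three classes have sum zero,
this map extends to $E_6$.
We get a cubic surface $V \supset C$,
with a Brauer class $\alpha$ that restricts to $\eta$.
(The link between $3A_2$ and Brauer classes of order~3
is due to Swinnerton-Dyer~\cite{sd93}; see also~\cite{elsenhansjahnel}.)
The class $\alpha$ excludes the adelic points of $C$.
It remains to choose the three lines so that $\alpha$ is constant on $V(k_v)$
for every $v$, including the places of bad reduction
that the choice itself creates.
Then $\alpha$ excludes all adelic points of $V$.

We use three standard facts.
Write $\Gamma=\Gal(\kbar/k)$,
and $\Gamma_v$ for a decomposition group at $v$.

\begin{enumerate}
\item[(F1)]
The Cassels--Tate pairing $\langle\;,\;\rangle$ on $\Sha(E)$ is alternating,
and the orthogonal complement of $\Sha(E)[m]$ is $m\Sha(E)$
(\cite{cassels}, \cite[I.6]{milne}).
Finiteness of $\Sha(E)$ is not needed.
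\item[(F2)]
Let $X$ be a smooth projective curve or geometrically rational surface
over $k$ or $k_v$.
Then $\Br X$ modulo constant classes is functorially isomorphic to
the first Galois cohomology group of $\Pic \overline{X}$.
\item[(F3)]
Let $C$ be locally soluble of genus~1.
If $\alpha \in \Br C$ and $\eta \in \Sha(E)$
have the same image in $\HH^1(k,\Pic \Cbar)$,
then $\alpha$ is constant on each $C(k_v)$,
and the sum of the invariants of these constants is $\pm\langle [C],\eta\rangle$
(Manin~\cite{manin}; see~\cite[Theorem~6.2.3]{skorobogatov}).
\end{enumerate}

We also need some lattices.
Fix $(d,m)$ as in Theorem~\ref{familytheorem}.
Let $\Lambda$ have orthogonal basis $e_0,\dots,e_{9-d}$,
with $e_0^2=1$ and $e_i^2=-1$ for $i>0$.
Put $\kappa=3e_0-\sum_{i>0} e_i$ and $Q=\kappa^\perp$.
A {\em root} is a vector $r \in Q$ with $r^2=-2$.
Up to sign, the roots are
\begin{equation}
\label{roots}
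	e_i-e_j, \qquad e_0-e_i-e_j-e_l, \qquad 2e_0-e_{i_1}-\dots-e_{i_6},
\end{equation}
with distinct positive indices.
Orthogonal projection identifies $\Lambda/\Z\kappa$ with the dual lattice $Q^\vee$,
and $x \mapsto x\cdot\kappa$ identifies $Q^\vee/Q$ with $\Z/d$.
Deleting a node of multiplicity $m$ from the extended Dynkin diagram of $Q$
gives a root sublattice $R=\bigoplus_{i=1}^3 A_{n_i-1}$ with $Q/R \cong \Z/m$:
$$\begin{array}{c|c|c|c}
d & m & Q & (n_1,n_2,n_3) \\ \hline
2 & 4 & E_7 & (4,4,2) \\
3 & 3 & E_6 & (3,3,3) \\
4 & 2 & D_5 & (4,2,2)
\end{array}$$
The dual $R^\vee$ has generators $w_{ij}$ ($1 \le i \le 3$, $1 \le j \le n_i$)
and relations $\sum_j w_{ij}=0$.
The roots of $R$ are the $w_{ij}-w_{ij'}$ with $j \ne j'$.
The Weyl group $W=\prod S_{n_i}$ of $R$ permutes the $w_{ij}$,
acts trivially on $R^\vee/R$, and acts on $\Lambda$ fixing $\kappa$.

The group $R^\vee/Q$ is an extension of $R^\vee/Q^\vee \cong \Z/m$ by $\Z/d$.
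It is a quotient of $\bigoplus \Z/n_i$, hence is killed by $\max(d,m)$,
so the extension splits.
Fix an isomorphism
\begin{equation}
\label{splitting}
	R^\vee/Q \cong \Z/d \times \Z/m
\end{equation}
under which the image of $x \in \Lambda$ is $(x\cdot\kappa,0)$.

\section{Lemmas}
\label{lemmas}

\begin{lemma}
\label{descent}
Let $C$ be a genus~1 curve over $k$.
Let $\rho$ be a continuous action of $\Gamma$ on $\Lambda$
by isometries fixing $\kappa$.
Let $\varphi: \Lambda \to \Pic \Cbar$ be an equivariant homomorphism
such that $\deg\varphi(x)=x\cdot\kappa$ for all $x$,
and $\varphi(r) \ne 0$ for all roots $r$.
Then $C$ is an anticanonical curve on a del Pezzo surface $V$
of degree $d$ over $k$,
and there is an equivariant isometry $\Lambda \cong \Pic\Vbar$
that takes $\kappa$ to $-K_V$ and $\varphi$ to the restriction map.
\end{lemma}

\begin{proof}
Consider triples $(X,\iota,\theta)$,
where $X$ is a del Pezzo surface over $\kbar$,
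$\iota:\Cbar \to X$ is an embedding as an anticanonical curve,
and $\theta:\Lambda \to \Pic X$ is an isometry
with $\theta(\kappa)=-K_X$ and $\iota^*\theta=\varphi$.

To construct one, embed $\Cbar$ in $\PP^2$ by $\varphi(e_0)$,
and regard the degree~1 classes $\varphi(e_i)$, $i>0$, as points of $\Cbar$.
By~(\ref{roots}), the nonvanishing of $\varphi$ on roots says exactly
that these points are distinct, with no three on a line and no six on a conic.
There are at most seven of them, so their blowup is a del Pezzo surface.
The strict transform of $\Cbar$ gives $\iota$.

In any triple, the $\theta(e_i)$ with $i>0$ are classes of disjoint $(-1)$-curves,
and $\theta(e_0)$ defines the map to $\PP^2$ that contracts them.
This map embeds $\Cbar$ by $\varphi(e_0)$
and sends the $(-1)$-curves to the points $\varphi(e_i)$.
Hence any two triples are isomorphic.
The isomorphism is unique,
since an automorphism of $\PP^2$ fixing a smooth cubic pointwise is the identity.

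If $(X,\iota,\theta)$ is a triple and $\sigma \in \Gamma$,
then $(X^\sigma,\iota^\sigma,\theta^\sigma\circ\rho(\sigma)^{-1})$ is a triple too,
because $\varphi$ is equivariant.
The resulting isomorphisms $X^\sigma \to X$ satisfy the cocycle condition,
by uniqueness.
Everything is defined over a finite extension of $k$, and $X$ is projective,
so Galois descent gives $V$ and the embedding of $C$.
\end{proof}

The last paragraph of the next proof is the usual argument
for places of good reduction.

\begin{lemma}
\label{goodreduction}
In Lemma~\ref{descent}, let $d=3$.
Let $v$ be a finite place at which $\rho$ is unramified
and $C$ has a smooth proper model.
Suppose that $\varphi(r)$ has nonzero reduction for every root $r$.
Then every $\alpha \in \Br V$ is constant on $V(k_v)$.
\end{lemma}

\begin{proof}
Let $L/k_v$ be a finite unramified extension over which $\rho$ is trivial.
Good reduction gives $C(k_v) \ne \emptyset$, so $\Pic V_L=\Lambda$.
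We may therefore perform the blowup in the previous proof over $\OO_L$,
using the smooth model of $C$.
The six points remain in general position on the special fiber.
The result is a smooth cubic surface over $\OO_L$ with generic fiber $V_L$.
Its linear forms make up a lattice $M \subset \HH^0(V_L,-K_V)$.
The 27 lines specialize to the 27 lines, with the same incidences.

We show that $M$ is Galois-stable.
On any smooth cubic surface, let $a_1,a_2,a_3$ be skew lines
and $b_1,b_2,b_3$ skew lines, with each $a_i$ meeting each $b_j$
in a point $p_{ij}$.
Such lines can be found in a double-six.
They are three members of each ruling of a smooth quadric,
so $p_{11},p_{12},p_{21},p_{22},p_{33}$ form a projective frame.
Fix such a configuration on $V_L$, and let $\sigma \in \Gal(L/k_v)$.
The five points reduce to a frame with respect to $M$.
Applying this to the conjugate configuration,
we see that they also reduce to a frame with respect to $\sigma M$.
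This property determines a lattice up to scaling, so $\sigma M=cM$.
As $\sigma$ has finite order, $c$ is a unit.
Since $L/k_v$ is unramified, $M$ now descends to $\OO_v$,
and $V$ has a smooth projective model $\mathcal V$ over $\OO_v$.

Every class in $\HH^1(k_v,\Lambda)$ is inflated
from the cyclic group $\Gal(L/k_v)$.
So up to a constant, $\alpha$ becomes over $k_v$ a cyclic algebra $(L/k_v,h)$,
where the divisor of $h \in k_v(V)^\times$ is the norm of a divisor $D$ on $V_L$.
Scale $h$ to have no zero or pole along the special fiber of $\mathcal V$.
Let $\mathcal D$ be the closure of $D$ in the regular scheme $\mathcal V_{\OO_L}$.
For $P \in V(k_v)$ outside the support of $D$ we have
	$$v(h(P))=\sum_{\sigma \in \Gal(L/k_v)} (\sigma\mathcal D\cdot P)
		=[L:k_v]\,(\mathcal D\cdot P).$$
Thus $h(P)$ is a norm from $L$, and the algebra vanishes at $P$.
Such $P$ are dense and evaluation is locally constant, so the lemma follows.
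\end{proof}

The next lemma uses a device familiar from strong approximation
off a subset of codimension~2 (compare~\cite{caoxu}):
one restricts to a line that misses the subset.

\begin{lemma}
\label{purity}
Let $S$ be a finite set of places containing the archimedean ones.
Let $B=(\PP^2)^3$, and let $\mathcal Z \subset B_{\OO_{k,S}}$ be a closed subset
whose generic fiber $Z$ has codimension at least~2.
For every place $v$, let $U_v \subset B(k_v)$ be nonempty and open.
Then there is a Zariski dense set of $b \in B(k)$ such that for every $v$,
either $b \in U_v$,
or else $v \notin S$ and the reduction of $b$ at $v$ is outside $\mathcal Z$.
\end{lemma}

\begin{proof}
It is enough to find one $b$,
since we may remove any proper subvariety from one of the $U_v$ with $v \in S$.
By weak approximation, choose $b_0 \in B(k)$ outside $Z$
and in $U_v$ for all $v \in S$.
Let $S_0$ be the finite set of $v \notin S$
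at which $b_0$ reduces into $\mathcal Z$.

Represent $b_0$ by $u=(u_1,u_2,u_3) \in (k^3)^3$.
In $\PP^8$, the union of the preimage of $Z$ and the three subspaces $u_i=0$
is closed, has codimension at least~2, and does not contain $u$.
So the line joining $u$ to a general $u'$ misses it.
By weak approximation, we may take $u'$ to be defined over $k$,
with image in $U_v$ for all $v \in S_0$.
This gives a morphism $\gamma:\PP^1 \to B$ that misses $Z$,
with $\gamma(0)=b_0$ and $\gamma(\infty) \in U_v$ for $v \in S_0$.

By spreading out, there is a finite set $S_1 \supset S \cup S_0$ such that
for $v \notin S_1$, no point of $\gamma(\PP^1(k_v))$ reduces into $\mathcal Z$.
Take $b=\gamma(t)$, where $t \in k$ is close to $\infty$ at $v \in S_0$
and close to $0$ at $v \in S_1 \setminus S_0$.
\end{proof}

\begin{lemma}
\label{pencil}
Let $V$ be a del Pezzo surface of degree $d \in \{2,3,4\}$ over $k$,
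and let $C \in |-K_V|$ be smooth.
Then $C$ belongs to a pencil in $|-K_V|$, defined over $k$,
whose geometric members are all integral and include a nodal curve.
\end{lemma}

\begin{proof}
Suppose that $D=D_1+\dots+D_s$ is an anticanonical divisor on $\Vbar$,
with $s \ge 2$ and the $D_i$ integral but not necessarily distinct.
Since $K_V+D_i \sim -(D-D_i)$ is not effective, $D_i \cong \PP^1$.
Adjunction then gives $\dim|D_i|=-K_V\cdot D_i-1$.
Only finitely many classes $D_i$ occur.
So the non-integral members of $|-K_V| \cong \PP^d$
form a set of dimension at most $d-2$.

The singular members form an irreducible hypersurface,
whose general point is a curve with one node.
For $d=3,4$ this hypersurface is the dual variety of $V$;
for $d=2$ it is the dual curve of the branch quartic.
Hence, outside a closed set of codimension at least~2 that does not contain $C$,
every member is integral, and smooth or nodal.
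A general line through $C$ misses this set and meets the hypersurface.
\end{proof}

\section{The surfaces}
\label{surfaces}

Let $C$ be a locally soluble genus~1 curve whose class $\xi$ satisfies $d\xi=0$.
On a locally soluble curve, every Galois-invariant divisor class
comes from a line bundle over $k$,
because $\Br k$ injects into $\bigoplus_v \Br k_v$.
So $C$ has a line bundle $H$ of degree $d$.
If $C$ is given as a plane cubic, take $H=\OO(1)$.

Let $\eta \in \Sha(E)[m]$.
Represent it by a torsor $C'$, with a line bundle $H'$ of degree $m$.
Let $G$ be the quotient of $\Pic_{C/k}\times\Pic_{C'/k}$
by the subgroup generated by $(H,0)$, $(0,H')$ and the antidiagonal copy of $E$.
Then $G$ is a commutative algebraic group in an exact sequence
	$$0 \to E \to G \to \Z/d\times\Z/m \to 0.$$
Its component over $(a,a')$ is a torsor of class $a\xi+a'\eta$,
and is therefore locally soluble.
The preimage of $\Z/d\times 0$ in $G(\kbar)$ is $(\Pic\Cbar)/\Z H$.

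Let $T$ be the $k$-variety of homomorphisms $\psi:R^\vee \to G$
that lift the map $R^\vee \to \Z/d\times\Z/m$ given by~(\ref{splitting}).
It is a torsor under $\Hom(R^\vee,E) \cong E^{9-d}$.
For fixed $i$, the $w_{ij}$ all have the same image in $\Z/d\times\Z/m$.
Let $C_i$ be the component of $G$ over this image.
Giving $\psi$ is the same as giving points
$P_{ij}=\psi(w_{ij}) \in C_i$ with $\sum_j P_{ij}=0$ in $G$.
The last condition says that the divisor $D_i=\sum_j (P_{ij})$ on $C_i$
lies in a certain Galois-invariant class of degree $n_i$.
Since $C_i$ is locally soluble, these divisors form a projective space over $k$.
Thus $\psi \mapsto (D_1,D_2,D_3)$ is a finite surjective morphism
	$$T \to B:=\PP^{n_1-1}\times\PP^{n_2-1}\times\PP^{n_3-1},$$
whose geometric fibers are the $W$-orbits.

For each root $r$ of $Q$, the equation $\psi(r)=0$ defines a divisor $T_r \subset T$.
The complement $T^\circ$ of these divisors
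is the preimage of a dense open subset $B^\circ \subset B$.

\begin{prop}
\label{brauerclass}
Each $b=(D_1,D_2,D_3) \in B^\circ(k)$ gives
a del Pezzo surface $V$ of degree $d$ over $k$ and a class $\alpha \in \Br V$
with the following properties.
\begin{enumerate}
\item[(i)] $C$ is an anticanonical curve on $V$, and $-K_V|_C=H$.
\item[(ii)] The class $\alpha$ is constant on each $C(k_v)$,
and the sum of the invariants of these constants is $\pm\langle\xi,\eta\rangle$.
\item[(iii)] If $d=3$ and one of the $D_i$ contains a $k_v$-point,
then $\alpha$ is constant on $V(k_v)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\psi \in T^\circ(\kbar)$ above $b$.
The points of each $D_i$ are distinct, since $w_{ij}-w_{ij'}$ is a root.
So the Galois action on them defines $\rho:\Gamma \to W$ with
$\sigma\psi(x)=\psi(\rho(\sigma)x)$ for all $x \in R^\vee$.
For $x \in \Lambda$, with image $\bar x \in Q^\vee \subset R^\vee$,
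the point $\psi(\bar x)$ is a class in $(\Pic\Cbar)/\Z H$
of degree $x\cdot\kappa$ modulo $d$.
Let $\varphi(x) \in \Pic\Cbar$ be its unique lift of degree $x\cdot\kappa$.
Then $\varphi$ is an equivariant homomorphism,
$\varphi(\kappa)=H$, and $\varphi=\psi$ on $Q$.
Lemma~\ref{descent} gives a surface $V$ satisfying~(i).

Choose $\mu \in R^\vee$ with image $(0,1)$ in~(\ref{splitting}), and put
	$$\beta(\sigma)=\rho(\sigma)\mu-\mu \in R \subset \Lambda.$$
This is a cocycle. By (F2), its class comes from some $\alpha \in \Br V$.
The cocycle $\varphi(\beta(\sigma))=\sigma\psi(\mu)-\psi(\mu)$ represents $\eta$,
since $\psi(\mu)$ lies on the component of $G$ over $(0,1)$.
So (ii) follows from (F3).

Now let $d=3$.
A vector of $R^\vee$ whose class in $R^\vee/R=(\Z/3)^3$
has $s$ nonzero entries has square $-2s/3$ modulo $2\Z$.
Hence
\begin{equation}
\label{glue}
	\text{a generator of $Q/R$ has all three entries nonzero.}
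\end{equation}
It follows that no $w_{ij}$ lies in $Q^\vee$,
so each $w_{ij}$ generates $R^\vee/Q^\vee \cong \Z/3$.
Under the hypothesis of (iii), $\Gamma_v$ fixes some $w_{ij}$.
Write $\mu=\pm w_{ij}+\bar x$ with $x \in \Lambda$.
Then $\beta(\sigma)=\rho(\sigma)x-x$ for $\sigma \in \Gamma_v$.
So $\beta$ is trivial in $\HH^1(k_v,\Lambda)$, and (F2) gives (iii).
\end{proof}

\begin{prop}
\label{localconstancy}
Let $d=3$.
For a Zariski dense set of $b \in B^\circ(k)$,
the class $\alpha$ is constant on $V(k_v)$ for every place $v$.
\end{prop}

\begin{proof}
Let $U_v$ be the set of $b \in B^\circ(k_v)$
for which $D_1$ contains a $k_v$-point.
The pairs $(P,b)$ with $P \in D_1$ form a
$\PP^1\times\PP^2\times\PP^2$-bundle over $C_1$, trivial locally in the Zariski topology.
Its $k_v$-points are Zariski dense, because $C_1(k_v) \ne \emptyset$.
Its projection to $B$ is \'etale over $B^\circ$.
So $U_v$ is nonempty and open.

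Choose a finite set $S$ containing the archimedean places,
such that $G$ extends to an extension of $(\Z/3)^2$
by an elliptic scheme $\mathcal E$ over $\OO_{k,S}$.
The component over $(1,0)$ is then a smooth proper model of $C$.
We get proper models $\mathcal T$ and $\mathcal T_r$ of $T$ and $T_r$.
Enlarge $S$ so that $T \to B$ extends to $\mathcal T$.
Let $\mathcal Z$ be the image in $B_{\OO_{k,S}}$ of the union of the
$\mathcal T_r \cap \mathcal T_{r'}$, over all pairs of roots with $r' \ne \pm r$.
Such $r$ and $r'$ are linearly independent,
so $\psi \mapsto (\psi(r),\psi(r'))$ is geometrically a translate
of a surjective homomorphism $E^6 \to E^2$.
Hence the generic fiber of $\mathcal Z$ has codimension~2.

Let $b$ be given by Lemma~\ref{purity}.
It lies in $B^\circ(k)$, since $b \in U_v$ for $v \in S$.
At places with $b \in U_v$ we apply Proposition~\ref{brauerclass}(iii).
Let $v$ be any other place.
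Let $N$ be the set of roots $r$ for which $\psi(r)$ reduces to zero on $\mathcal E$,
at the place of $\kbar$ with decomposition group $\Gamma_v$.
This set is stable under $\Gamma_v$.
Since $b$ does not reduce into $\mathcal Z$,
either $N$ is empty or $N=\{\pm r\}$.

Suppose that $N$ is empty.
The points of each $D_i$ have distinct reductions, so $\rho$ is unramified at $v$.
Then Lemma~\ref{goodreduction} applies.

Suppose that $N=\{\pm r\}$ with $r \in R$, say $r=w_{i1}-w_{i2}$.
Then $\Gamma_v$ fixes $w_{i3}$, and Proposition~\ref{brauerclass}(iii) applies.

Finally, suppose that $N=\{\pm r\}$ with $r \notin R$.
The group $W$ acts trivially on $Q/R \cong \Z/3$,
so it cannot send $r$ to $-r$. Thus $\Gamma_v$ fixes $r$.
By~(\ref{glue}), each of the three components of $r$ in $R^\vee$ is nonzero,
and so has square at most $-2/3$.
Since $r^2=-2$, each has square exactly $-2/3$,
and is therefore one of the $\pm w_{ij}$.
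These components are fixed by $\Gamma_v$,
so Proposition~\ref{brauerclass}(iii) applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surfacetheorem}]
Assume (a).
By (F1), we can choose $\eta \in \Sha(E)[3]$ with $\langle\xi,\eta\rangle \ne 0$.
Take $b$ as in Proposition~\ref{localconstancy}.
The restriction $\HH^0(V,-K_V) \to \HH^0(C,H)$ is surjective,
so $V$ is a smooth cubic surface $F=0$ with $F(x,y,z,0)=f$.
It is locally soluble because it contains $C$.
The sum $\sum_v \inv_v\alpha(P_v)$ takes the same value at all adelic points of $V$.
On those of $C$ it equals $\pm\langle\xi,\eta\rangle \ne 0$.
This proves (b).

For the density statement, let $\mathcal F$ be the affine space
of cubic forms with $F(x,y,z,0)=f$.
The group of substitutions
$(x,y,z,w) \mapsto (x+c_1w,\,y+c_2w,\,z+c_3w,\,c_4w)$ acts on $\mathcal F$.
It preserves the Zariski closure $\mathcal F'$ of the forms in (b).
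Each $\psi \in T^\circ(\kbar)$ gives a blowup as in Lemma~\ref{descent},
and hence an orbit in $\mathcal F(\kbar)$.
The blowups form an algebraic family,
so the set of $\psi$ whose orbit lies in $\mathcal F'$ is closed in $T^\circ$.
It is dense by Proposition~\ref{localconstancy}, so it is all of $T^\circ$.
Now every smooth member of $\mathcal F(\kbar)$ comes from some $\psi$.
Indeed, presenting it as a blowup of $\PP^2$ gives $\varphi$,
hence $\psi$ on $Q^\vee$.
We extend $\psi$ to $R^\vee=Q^\vee+\Z\mu$ by choosing $\psi(\mu)$
in the component over $(0,1)$ with $3\psi(\mu)=\psi(3\mu)$.
Therefore $\mathcal F'=\mathcal F$.

Clearly (b) implies (c).
To see that (c) implies (a), let $g:C \to Y$ be a morphism
to a smooth projective geometrically rational surface.
The group $\HH^1(k,\Pic\overline{Y})$ is killed by $60$.
Indeed, it is a birational invariant,
and $Y$ is birational to a conic bundle over a conic
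or to a del Pezzo surface~\cite{iskovskikh}.
In the first case the group is killed by $2$,
and in the second its elements have order at most~$6$ \cite[Theorem~4.1]{corn}.

Suppose that $[C]=3\xi'$ with $\xi' \in \Sha(E)$.
Let $D$ be a torsor of class $5\xi'$, so that $60[D]=100[C]=[C]$.
There is then a covering $\pi:D \to C$
for which $\pi^*$ is multiplication by $60$ on $E=\Pic^0$.
Let $\alpha \in \Br Y$.
The map $\HH^1(k,E) \to \HH^1(k,\Pic\Cbar)$ is surjective,
with kernel generated by $[C]$, and likewise for $D$.
So the class of $g^*\alpha$ comes from some $\theta \in \HH^1(k,E)$,
and $60\theta \in \Z[C] \subset \Z[D]$.
The class of $\pi^*g^*\alpha$ is the image of $60\theta$, which is zero.
Thus $\pi^*g^*\alpha$ is constant for every $\alpha$.
Since $D$ is locally soluble,
it supplies an adelic point of $Y$ orthogonal to $\Br Y$, and (c) fails.
\end{proof}

\section{The families and their Jacobians}
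\label{families}

We now apply the base change method of~\cite{colliotpoonen} and~\cite{poonen},
keeping all rational fibers adelically close to $C$.

\begin{proof}[Proof of Theorem~\ref{familytheorem}]
By (F1), choose $\eta \in \Sha(E)[m]$ with $\langle [C],\eta\rangle \ne 0$.
Let $V$ and $\alpha$ be given by Proposition~\ref{brauerclass}.
For $d=3$, take $b$ as in Proposition~\ref{localconstancy}.
For $d=2,4$, any $b \in B^\circ(k)$ will do;
in these cases we do not claim that $V(k)$ is empty.
Take a pencil as in Lemma~\ref{pencil},
and write its members as $Y_u: s_0=us_1$, with $Y_0=C$.

There is a finite set $S$ of places,
containing the archimedean ones and at least one finite one,
with two properties.
First, $\alpha$ vanishes on $V(k_v)$ for $v \notin S$.
Second, the pencil extends to a flat projective family over $\PP^1_{\OO_{k,S}}$
with geometrically integral fibers.
A geometrically integral curve of arithmetic genus~1 over a finite field
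has a smooth rational point.
If it is smooth, this follows from Hasse's bound.
If not, its normalization is $\PP^1$, which has at least three rational points,
and at most two of them lie over the singular point
(compare~\cite[Lemma~2]{poonen}).
By Hensel's lemma, $Y_u(k_v) \ne \emptyset$
for all $v \notin S$ and all $u \in \PP^1(k_v)$.

Let $v \in S$, and let $\alpha_v$ be the constant value of $\alpha$ on $C(k_v)$.
The set of $P \in V(k_v)$ with $\alpha(P) \ne \alpha_v$
is compact and disjoint from $C$,
so $s_0/s_1$ is bounded away from $0$ on it.
Together with the implicit function theorem,
this gives a neighborhood $N_v$ of $0$ in $k_v$ such that for $u \in N_v$,
the curve $Y_u$ is smooth, $Y_u(k_v)$ is nonempty,
and $\alpha=\alpha_v$ on $Y_u(k_v)$.
At a complex place the last two conditions hold for every $u$.

Choose $a \in k$ that is a nonsquare in $k_v$ for each non-complex $v \in S$.
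For these $v$, the function $t^2/(1-at^2)$ has no pole
on the compact space $\PP^1(k_v)$, so it is bounded there.
If $c \in k^\times$ is small enough at these places, then
	$$u(t)=\frac{ct^2}{1-at^2}$$
maps each of these spaces into $N_v$.
Put $X_t=Y_{u(t)}$, so that $X_0=C$.
For $t \in \PP^1(k)$, the curve $X_t$ is smooth and locally soluble,
and each of its adelic points satisfies
	$$\sum_v \inv_v \alpha(P_v)=\pm\langle [C],\eta\rangle \ne 0.$$
Hence $X_t(k)$ is empty.
The $j$-invariant has a pole at a nodal fiber, so it is non-constant.
For $d=3$ we may take $s_0=w$ and $s_1$ a linear form in $x,y,z$.
Setting $\ell=cs_1$ gives the stated equation.
\end{proof}

Finally, let $d=3$, let $t \in \PP^1(k)$, and let $E_t$ be the Jacobian of $X_t$.
Since $X_t$ lies on $V$, Theorem~\ref{surfacetheorem}
shows that $[X_t] \notin 3\Sha(E_t)$.
By (F1), $[X_t]$ pairs nontrivially with some element of $\Sha(E_t)[3]$,
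and this element is not a multiple of $[X_t]$.
So $\Z/3\times\Z/3$ embeds in every $\Sha(E_t)$,
as it does for the family in~\cite{poonen}.

\begin{thebibliography}{99}

\bibitem{biswascreutz}
M.~Biswas and B.~Creutz,
Arbitrary finite subgroups of Tate--Shafarevich groups over function fields,
arXiv:2612.19829.

\bibitem{caoxu}
Y.~Cao and F.~Xu,
Strong approximation with Brauer--Manin obstruction for toric varieties,
{\em Ann. Inst. Fourier} {\bf 68} (2018), 1879--1908.

\bibitem{cassels}
J.~W.~S. Cassels,
Arithmetic on curves of genus 1. IV. Proof of the Hauptvermutung,
{\em J. Reine Angew. Math.} {\bf 211} (1962), 95--112.

\bibitem{casselsguy}
J.~W.~S. Cassels and M.~J.~T. Guy,
On the Hasse principle for cubic surfaces,
{\em Mathematika} {\bf 13} (1966), 111--120.

\bibitem{colliotpoonen}
J.-L. Colliot-Th\'el\`ene and B.~Poonen,
Algebraic families of nonzero elements of Shafarevich--Tate groups,
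{\em J. Amer. Math. Soc.} {\bf 13} (2000), 83--99.

\bibitem{corn}
P.~Corn,
The Brauer--Manin obstruction on del Pezzo surfaces of degree 2,
{\em Proc. London Math. Soc.} {\bf 95} (2007), 735--777.

\bibitem{elsenhansjahnel}
A.-S. Elsenhans and J.~Jahnel,
On the order three Brauer classes for cubic surfaces,
{\em Cent. Eur. J. Math.} {\bf 10} (2012), 903--926.

\bibitem{iskovskikh}
V.~A. Iskovskikh,
Minimal models of rational surfaces over arbitrary fields,
{\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 43} (1979), 19--43.

\bibitem{looijenga}
E.~Looijenga,
Rational surfaces with an anti-canonical cycle,
{\em Ann. of Math.} {\bf 114} (1981), 267--322.

\bibitem{manin}
Yu.~I. Manin,
Le groupe de Brauer--Grothendieck en g\'eom\'etrie diophantienne,
{\em Actes du Congr\`es International des Math\'ematiciens (Nice, 1970)},
Tome 1, 401--411.

\bibitem{merindol}
J.-Y. M\'erindol,
Les singularit\'es simples elliptiques, leurs d\'eformations,
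les surfaces de del Pezzo et les transformations quadratiques,
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 15} (1982), 17--44.

\bibitem{milne}
J.~S. Milne, {\em Arithmetic duality theorems}, Academic Press, 1986.

\bibitem{poonen}
B.~Poonen,
An explicit algebraic family of genus-one curves violating the Hasse principle,
arXiv preprint, October 1999;
revised version in {\em J. Th\'eor. Nombres Bordeaux} {\bf 13} (2001), 263--274.
Numbering refers to the preprint.

\bibitem{rubin}
K.~Rubin,
Tate--Shafarevich groups and $L$-functions of elliptic curves
with complex multiplication,
{\em Invent. Math.} {\bf 89} (1987), 527--559.

\bibitem{selmer}
E.~S. Selmer,
The Diophantine equation $ax^3+by^3+cz^3=0$,
{\em Acta Math.} {\bf 85} (1951), 203--362.

\bibitem{skorobogatov}
A.~N. Skorobogatov,
{\em Torsors and rational points}, Cambridge University Press, 2001.

\bibitem{sd62}
H.~P.~F. Swinnerton-Dyer,
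Two special cubic surfaces,
{\em Mathematika} {\bf 9} (1962), 54--56.

\bibitem{sd93}
H.~P.~F. Swinnerton-Dyer,
The Brauer group of cubic surfaces,
{\em Math. Proc. Cambridge Philos. Soc.} {\bf 113} (1993), 449--460.

\end{thebibliography}

\end{document}
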